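\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\numberwithin{equation}{section}

\title[Localization of index without cylindrical ends]
{Localization of index without cylindrical ends\\
-- A short construction of the local index --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fujita, Furuta and Yoshida that an
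acyclic compatible system on the complement of a compact set determines a local
index with deformation invariance, excision and a product formula.
We cut off the Dirac-type operator itself, so that only the operators along the
fibers survive at the boundary of a relatively compact open set. The resulting
operator is Fredholm, and excision does not change it. The construction needs no
completion of the manifold, no gluing theorem and no analysis of small
eigenvalues. Its index agrees with the original one.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the localization theorem for Dirac-type operators proved by
Fujita, Furuta and Yoshida in \cite{FFY2}.

If a Dirac-type operator $D$ is deformed by a large potential which is
invertible away from a compact set, one expects its index to be determined near
that set. In Witten's deformation \cite{Witten} the potential is a bundle
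endomorphism. In \cite{FFY1} it is a Dirac-type operator along the fibers of a
torus bundle. In \cite{FFY2} there are several fibrations, defined on
overlapping open sets, with operators $D_\alpha$ along their fibers. The main
theorem of \cite{FFY2} attaches an integer, the \emph{local index}, to such a
system, and shows that it satisfies deformation invariance, excision and a
product formula.

The proof in \cite{FFY2} cuts the manifold along a hypersurface, attaches a
cylinder, extends all the data to the cylinder, and takes the $L^2$-index of
\begin{equation}\label{old}
D_t=D+t\sum_\alpha\rho_\alpha D_\alpha\rho_\alpha\qquad(t\gg1).
\end{equation}
Independence of the cut rests on a gluing theorem, which in turn rests on a
min-max analysis of small eigenvalues. The basic estimate is obtained by
localizing and expanding $D_t^2$.

In the present paper we leave the manifold as it is, and treat $D$ as one more
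local operator to be patched in by a cut-off function. We use
\begin{equation}\label{new}
P_t=\chi D\chi+t\sum_\alpha\rho_\alpha D_\alpha\rho_\alpha
\qquad\text{on }\ \Omega=\{\chi>0\},
\end{equation}
where $\chi$ has compact support. This operator needs no boundary condition.
The permitted functions can be joined by straight lines, so a single
deformation argument shows that the index does not depend on them. The rest
follows by choosing them well. The choice $\chi=1$, $\rho_\alpha=0$ gives the
usual index on a closed manifold, $\chi=0$ gives the vanishing theorem, and
functions with small support give excision. The two analytic steps are short as
well. We obtain the estimate by pairing $P_t$ with one $D_\alpha$ at a time,
without squaring it, and deformation invariance by a finite rank modification
which makes the operator invertible.

The perturbation term and the fiberwise estimate (Lemma~\ref{fiber}) are due to
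\cite{FFY1,FFY2}. We reprove the latter, using a commutator identity which also
appears in \cite{Fujita2}. The passage from $D$ to $\chi D\chi$ is a known way
to obtain a self-adjoint operator, and amounts to a conformal change to a
complete metric; see Kaad and van Suijlekom \cite{KvS}. The Fredholm criterion
in Section~\ref{sec:index} goes back to \cite{GL,Anghel}, and the finite rank
modification is a Grushin problem in the sense of \cite{SZ}. The last step of the
product formula is that of Atiyah and Singer \cite{AS}, as in \cite{FFY2}. Our
contribution is the definition \eqref{new} and the proof built on it.
Later treatments of the local index \cite{FFY3,Fujita1} rely on the analysis of
\cite{FFY2}. Other approaches are available for a single Lagrangian fiber bundle
\cite{Kubota}, for a family of operators over a single base \cite{vdD}, and for
the isotypic components of a global torus action \cite{Fujita2}. They do not
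treat overlapping fibrations.

Section~\ref{sec:summary} states the theorem. Sections~\ref{sec:index}
and~\ref{sec:perturbation} contain the two analytic steps. In
Section~\ref{sec:local} we construct the local index, derive its properties and
compare it with \eqref{old}. In Section~\ref{sec:product} we prove the product
formula. No result of the papers just cited is used in the proofs.

\section{Summary}\label{sec:summary}

\subsection{Acyclic compatible systems}

Let $M$ be a Riemannian manifold without boundary, not necessarily complete, and
$W$ a $\Z/2$-graded Hermitian Clifford module bundle with multiplication $c$.
An \emph{operator on $W$} means an odd, formally self-adjoint differential
operator of order at most one with smooth coefficients. An operator $D$ is of
\emph{Dirac type} if $[D,f]=c(df)$ for all functions $f$. We write
$\{S,T\}=ST+TS$. The space of smooth sections with compact support in $\Omega$ is
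$\Gamma_c(\Omega)$, and $\|s\|_L$ is the $L^2$-norm over $L$.
Throughout we fix a smooth function
\[
\theta:\R\to[0,1],\qquad \theta=0\ \text{ on }(-\infty,1],\qquad
\theta=1\ \text{ on }[2,\infty).
\]
Let $V\subset M$ be an open set such that $Z=M\setminus V$ is compact.

\begin{definition}[{\cite[Section~6]{FFY2}}]\label{system}
An \emph{acyclic compatible system} on $V$ consists of a finite open covering
$\{V_\alpha\}_{\alpha\in A}$ of $V$, maps $\pi_\alpha:V_\alpha\to U_\alpha$ and
operators $D_\alpha$ on $W|_{V_\alpha}$ such that:
\begin{enumerate}
\item $\pi_\alpha$ is a fiber bundle with closed fibers and a Riemannian
submersion, and each $V_\alpha\cap V_\beta$ is a union of its fibers;
\item $[D_\alpha,f]=c(p_\alpha df)$, where $p_\alpha$ is the orthogonal
projection to the fiber directions;
\item $\{D_\alpha,c(\pi_\alpha^*\eta)\}=0$ for every one-form $\eta$ on
$U_\alpha$;
\item $D_\alpha$ has zero kernel on every fiber of $\pi_\alpha$;
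\item $\{D_\alpha,D_\beta\}\ge0$ on $\Gamma_c(V_\alpha\cap V_\beta)$.
\end{enumerate}
\end{definition}

To include torus actions with finite stabilizers we allow $U_\alpha$ to be an
orbifold, as in \cite[Section~3]{FFY3}. This means that $\pi_\alpha$ becomes a
fiber bundle on a finite covering of a saturated neighborhood of each fiber. All
statements about individual fibers and pull-backs are then read on these
coverings.

We call a smooth real function $f$ \emph{admissible} if $p_\alpha df=0$ on
$V_\alpha$ for every $\alpha$, that is, if $f$ commutes with every $D_\alpha$.
As in \cite{FFY2}, a supply of such functions is needed.

\begin{assumption}\label{enough}
For each $x\in V$ there are $\alpha\in A$ and an admissible
$\rho\in C_c^\infty(V_\alpha)$ with $\rho(x)\ne0$.
\end{assumption}

We call an open set $V'\subset V$ \emph{allowable} if each $V'\cap V_\alpha$ is
a union of fibers of $\pi_\alpha$ and the restricted system satisfies
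Assumption~\ref{enough}.

\begin{remark}
In \cite[Subsection~7.1]{FFY2} a torus $G$ acts on $V$, the $V_\alpha$ are
invariant, and the fibers lie in orbits. Averaging a bump function shows that
Assumption~\ref{enough} holds and that every invariant open set is allowable.
Without a group action, the construction of \cite[Subsection~7.3]{FFY2} uses an
admissible proper function $f$, and admissible functions $\rho_\alpha$ supported
in $V_\alpha$ with no common zero outside a compact set. The functions
$\theta(n\rho_\alpha^2)(1-\theta(f^2/n))$ then verify Assumption~\ref{enough}
for $\{\sum\rho_\alpha^2>0\}$, which is the only part of $V$ that enters
\eqref{old}.
\end{remark}

\subsection{Main theorem}

\begin{definition}
A \emph{cut-off system} consists of non-negative admissible functions
$\chi\in C_c^\infty(M)$ and $\rho_\alpha\in C_c^\infty(V_\alpha)$ such that
$\chi=1$ near $Z$ and $\chi^2+\sum_\alpha\rho_\alpha^2>0$ on $\supp\chi$.
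\end{definition}

\begin{theorem}\label{main}
Let $V$ carry an acyclic compatible system satisfying Assumption~\ref{enough}.
Choose a Dirac-type operator $D$ and a cut-off system, and define $P_t$ by
\eqref{new}. For large $t$ the $L^2$-solutions of $P_ts=0$ on $\Omega$ form a
finite dimensional space. Its super-dimension $\ind(M,V,W)$ depends neither on
$t$ nor on the choices, and has the following properties.
\begin{enumerate}
\item It is invariant under continuous deformations of the data.
\item If $M$ is closed, then $\ind(M,V,W)=\ind D$.
\item If $V=M$, then $\ind(M,V,W)=0$.
\item It is additive under finite disjoint unions.
\item \textup{(Excision)} Let $M'$ be an open neighborhood of $Z$ and
$V'\subset V\cap M'$ an allowable set with $M'\setminus V'$ compact. Then
\[
\ind(M,V,W)=\ind(M',V',W|_{M'}).
\]
\item Suppose that $M$ is the union of a compact piece and a cylindrical end
with closed cross-section, on which the system and $D$ are translation invariant
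and the fibers lie in the cross-sections. Let $\rho_\alpha\ge0$ be admissible
functions supported in $V_\alpha$, which on the end are translation invariant
and have no common zero. Then for large $t$ the operator \eqref{old} is Fredholm
on $L^2(M,W)$, and $\ind D_t=\ind(M,V,W)$.
\item It satisfies the product formula of Theorem~\ref{product}.
\end{enumerate}
\end{theorem}

By (5) and (6), $\ind(M,V,W)$ equals the index computed on any cylindrical
completion. It is therefore the local index of \cite[Definition~7.5]{FFY2}.
Property (5) contains both excision formulas
\cite[Theorems~7.7 and~7.8]{FFY2}. The gluing formula \cite[Lemma~4.8]{FFY2}
follows from (4) and (5) by deleting a cross-section of the neck.
Finally (2), (4) and (5) give \cite[Theorem~7.9]{FFY2}:

\begin{corollary}[Localization formula]
Let $M$ be closed, and let $O_1,\dots,O_m$ be disjoint open sets covering $Z$
such that each $O_i\cap V$ is allowable. Then
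\[
\ind D=\sum_{i=1}^m\ind(O_i,O_i\cap V,W|_{O_i}).
\]
\end{corollary}

If a compact Lie group $K$ preserves all the data, then $D$ and the cut-off
system can be made invariant by averaging. Every operator in the proof is then
equivariant, and the same proof gives $\ind_K(M,V,W)\in R(K)$.

\section{An index theory for complete operators}\label{sec:index}

We use the following textbook facts; see \cite[Chapter~10]{HR} and \cite{Kato}.
\begin{itemize}
\item Let $P$ be elliptic of first order. If $s$ and $Ps$ are locally $L^2$,
then $s$ is locally $H^1$, and $s$ is smooth if $Ps=0$. For sections supported
in a fixed compact set, $\|s\|_{H^1}\le C(\|Ps\|+\|s\|)$, and the inclusion
$H^1\to L^2$ is compact (Rellich's lemma).
\item A self-adjoint operator $P$ is Fredholm unless there are unit vectors
$s_n$ tending weakly to $0$ with $\|Ps_n\|\to0$ (Weyl's criterion).
\item A bounded perturbation of finite rank preserves the Fredholm property and
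the index.
\end{itemize}
For an odd self-adjoint Fredholm operator $P$, we write $\ind P$ for the index
of its part from even to odd vectors. This is the super-dimension of $\ker P$.

\subsection{Self-adjointness}

\begin{definition}
An operator $P$ on $W$ is \emph{complete} on an open set $\Omega\subset M$ if it
is elliptic on $\Omega$ and there are $\phi_n\in C_c^\infty(\Omega,[0,1])$ such
that $\phi_n\to1$ pointwise on $\Omega$ and $\sup|[P,\phi_n]|\to0$.
\end{definition}

\begin{lemma}\label{core}
If $P$ is complete on $\Omega$, then it is self-adjoint on
$\dom P=\{s\in L^2(\Omega):Ps\in L^2(\Omega)\}$, and $\Gamma_c(\Omega)$ is a
core.
\end{lemma}

\begin{proof}
For $s\in\dom P$ we have $\phi_ns\to s$ and
$P\phi_ns=\phi_nPs+[P,\phi_n]s\to Ps$. Each $\phi_ns$ is a compactly supported
$H^1$-section, hence a limit of elements of $\Gamma_c(\Omega)$ in the graph
norm. So the closure of $P|_{\Gamma_c(\Omega)}$ equals its adjoint.
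\end{proof}

\subsection{Deformation invariance}

Let $u$ run over an interval. A family $(P_u,\Omega_u)$ is \emph{continuous} if
the coefficients of $P_u$ vary continuously in the $C^\infty$-topology on
compact sets and $\{(u,x):x\in\Omega_u\}$ is open. The sets $\Omega_u$ are
allowed to jump. The metrics of $M$ and $W$ may also vary continuously, since
conjugation by even bundle automorphisms restores a fixed $L^2$-product.

\begin{theorem}\label{stable}
Let $(P_u,\Omega_u)$ be a continuous family with $P_u$ complete on $\Omega_u$.
Suppose that there is a compact set $L$, contained in every $\Omega_u$, such
that
\begin{equation}\label{coercive}
\|s\|\le\|P_us\|+2\|s\|_L\qquad(s\in\Gamma_c(\Omega_u)).
\end{equation}
Then each $P_u$ is Fredholm and $\ind P_u$ does not depend on $u$.
\end{theorem}

\begin{proof}
Fix $u$, and extend all sections to $M$ by zero. By Lemma~\ref{core} the
inequality \eqref{coercive} holds on the whole domain of each operator. We use
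it in the following form.
\begin{quote}
$(*)$ Let $u_n\to u$, and let $s_n\in\dom P_{u_n}$ be bounded in $L^2$. If
$s_n|_{\Omega_u}\to0$ weakly and $\|P_{u_n}s_n\|\to0$, then $\|s_n\|\to0$.
\end{quote}
To see this, take $\phi\in C_c^\infty(\Omega_u)$ equal to $1$ on $L$. For large
$n$ we have $\supp\phi\subset\Omega_{u_n}$, and the elliptic estimate for $P_u$
on $\supp\phi$ holds for $P_{u_n}$ with twice the constant. Hence $\phi s_n$ is
bounded in $H^1$. Rellich's lemma gives $\|s_n\|_L\to0$, and \eqref{coercive}
gives $(*)$.

With $u_n=u$, Weyl's criterion shows that $P_u$ is Fredholm. Let $E=\ker P_u$,
let $\Pi$ be the orthogonal projection of $L^2(M)$ to $E$, and let $E'$ be $E$
with the opposite grading. On $L^2(\Omega_w)\oplus E'$ define
\[
\hat P_w(s,e)=(P_ws+e|_{\Omega_w},\ \Pi s).
\]
This is an odd self-adjoint finite rank perturbation of $P_w\oplus0$, so
$\ind\hat P_w=\ind P_w-\ind P_u$. It suffices to show that $\hat P_w$ is
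injective for $w$ near $u$.

Otherwise there are $u_n\to u$ and unit vectors
$(s_n,e_n)\in\ker\hat P_{u_n}$. Passing to a subsequence, we have $e_n\to e$ in
$E$ and $s_n|_{\Omega_u}\to s$ weakly. Testing against $\Gamma_c(\Omega_u)$
gives $P_us=-e$, so $s\in\dom P_u$. The kernel of $P_u$ is orthogonal to its
range, hence $e=0$ and $s\in E$. Since $\Pi s=0$, we get $s=0$. Now $(*)$ gives
$(s_n,e_n)\to0$ in norm, a contradiction.
\end{proof}

\section{Perturbation by local operators}\label{sec:perturbation}

\subsection{Setting}

No fibrations appear in this section. Let $B$ be an operator on $W$, let
$\Omega\subset M$ be open and let $L\subset\Omega$ be compact. For $\alpha$ in a
finite set $A$, let $D_\alpha$ be an operator over an open set $V_\alpha$, and
$\rho_\alpha$ a smooth real function on $M$, supported in $V_\alpha$, which
commutes with every $D_\beta$. Put
\[
P_t=B+t\sum_{\alpha\in A}\rho_\alpha D_\alpha\rho_\alpha .
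\]

\begin{assumption}\label{ineq}
There are constants $C,\epsilon>0$ such that:
\begin{enumerate}
\item[(a)] $\{D_\alpha,D_\beta\}\ge0$ on $\Gamma_c(V_\alpha\cap V_\beta)$;
\item[(b)] for every $v\in\Gamma_c(\Omega)$ supported in $\supp\rho_\alpha$,
\[
\|v\|\le C\|D_\alpha v\|,\qquad \Re(Bv,D_\alpha v)\ge-C\|D_\alpha v\|^2;
\]
\item[(c)] $|[B,\rho_\alpha]|\le C$ on $\Omega$, and
$\max_\alpha\rho_\alpha\ge2\epsilon$ on $\Omega\setminus L$.
\end{enumerate}
\end{assumption}

\subsection{The basic estimate}

\begin{theorem}\label{estimate}
Under Assumption~\ref{ineq} there is $t_0$, depending only on $C$, $\epsilon$
and $|A|$, such that
\[
\|s\|\le\|P_ts\|+2\|s\|_L\qquad(t\ge t_0,\ s\in\Gamma_c(\Omega)).
\]
\end{theorem}

\begin{proof}
Fix $\alpha$, and put $\psi_\alpha=\theta(\rho_\alpha/\epsilon)$ and
$v=\psi_\alpha s$. We have
\begin{align*}
\Re(P_tv,D_\alpha v)
&=\Re(Bv,D_\alpha v)+t\sum_\beta\Re(D_\beta\rho_\beta v,D_\alpha\rho_\beta v)\\
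&\ge(t\epsilon^2-C)\|D_\alpha v\|^2,
\end{align*}
because the terms with $\beta\ne\alpha$ are non-negative by (a), and
$\rho_\alpha\ge\epsilon$ on $\supp v$. Let $t$ be so large that
$\lambda=(t\epsilon^2-C)/C$ is positive. The Cauchy--Schwarz inequality and (b)
give $\lambda\|v\|\le\|P_tv\|$. Since $\psi_\alpha$ commutes with every
$D_\beta$, we have $P_tv=\psi_\alpha P_ts+[B,\psi_\alpha]s$, and
$|[B,\psi_\alpha]|\le C':=C\epsilon^{-1}\sup|\theta'|$. At each point of
$\Omega\setminus L$ some $\psi_\alpha$ equals $1$. Therefore
\[
\|s\|\le\|s\|_L+\sum_\alpha\|\psi_\alpha s\|
\le\|s\|_L+\frac{|A|}{\lambda}\bigl(\|P_ts\|+C'\|s\|\bigr).
\]
The assertion follows as soon as $\lambda\ge2|A|\max(1,C')$.
\end{proof}

Applying Theorem~\ref{stable} in each of the variables $t$ and $u$, we obtain:

\begin{corollary}\label{constant}
Let the data depend on $u\in[0,1]$ and satisfy Assumption~\ref{ineq} with the
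same $L$, $C$ and $\epsilon$. Suppose that for each $t\ge0$ the family
$(P_{t,u},\Omega_u)$ is continuous and $P_{t,u}$ is complete on $\Omega_u$.
Then for $t\ge t_0$ the operator $P_{t,u}$ is Fredholm, and its index is
independent of $t$ and $u$.
\end{corollary}

\begin{remark}
This also covers the abstract construction of \cite[Section~4]{FFY2} on a
complete manifold: take $\Omega=M$, $B=D$ and $L=\supp\rho_\infty$. Here
condition (3)(c) of \cite[Subsection~4.1]{FFY2} is understood as a bound on the
absolute value, which is how it is used there. For $s$ supported outside $L$,
Theorem~\ref{estimate} reads $\|s\|\le\|D_ts\|$.
\end{remark}

\section{The local index and its localization}\label{sec:local}

We return to the setting of Theorem~\ref{main}.

\subsection{Construction of the local index}

\begin{lemma}\label{exist}
For every compact $N\subset V$ there are non-negative admissible
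$\rho_\alpha\in C_c^\infty(V_\alpha)$ with no common zero on $N$. For every open
$U\supset Z$ there is a cut-off system with $\supp\chi\subset U$.
\end{lemma}

\begin{proof}
For the first statement take finite sums of squares of the functions in
Assumption~\ref{enough}. For the second we may assume that $\overline U$ is
compact. The first statement gives an admissible $h\in C_c^\infty(V)$ with $h>2$
on $\partial U$. Put $\chi=1-\theta(h)$ on $U$ and $\chi=0$ elsewhere, and
choose the $\rho_\alpha$ for $N=\partial\{\chi>0\}$.
\end{proof}

\begin{lemma}\label{complete}
For every cut-off system and every $t\ge0$, the operator \eqref{new} is complete
on $\Omega=\{\chi>0\}$.
\end{lemma}

\begin{proof}
Its symbol is $\xi\mapsto c(S\xi)$, where
$S=\chi^2+t\sum\rho_\alpha^2p_\alpha$ is positive definite on $\Omega$. So it is
elliptic there. The functions $\phi_n=\theta(n\chi)$ are admissible, have
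compact support in $\Omega$ and tend to $1$ on $\Omega$. Moreover
\[
[P_t,\phi_n]=n\,\theta'(n\chi)\,\chi^2c(d\chi)=O(1/n),
\]
because $\chi\le2/n$ wherever $\theta'(n\chi)\neq0$.
\end{proof}

\begin{lemma}\label{fiber}
Let $B$ be an operator such that $\{[B,f],D_\alpha\}=0$ for every function $f$
pulled back from $U_\alpha$. For each compact $N\subset V_\alpha$ there is $C$
such that the inequalities in Assumption~\ref{ineq}\,(b) hold for all smooth $v$
supported in $N$. The constant can be chosen uniformly in a continuous family of
data over $[0,1]$.
\end{lemma}

\begin{proof}
Put $T=\{B,D_\alpha\}$. For $f$ as above, $[T,f]=\{[B,f],D_\alpha\}=0$. Thus $T$
differentiates only along the fibers, and restricts to a differential operator
of order at most two on each fiber $F$. Since $D_\alpha$ is elliptic and
injective on the closed manifold $F$, there is $C_1$ such that
\[
\|v\|_{H^1(F)}\le C_1\|D_\alpha v\|_F,\qquad
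|(Tv,v)_F|\le C_1\|v\|_{H^1(F)}^2 .
\]
Both inequalities persist, with constant $2C_1$, under a $C^1$-small change of
the coefficients and metrics. By compactness there is one $C$ such that
\begin{equation}\label{fiberwise}
\|v\|_F\le C\|D_\alpha v\|_F,\qquad |(Tv,v)_F|\le C\|D_\alpha v\|_F^2
\end{equation}
for all fibers meeting $N$ and all members of the family. Square the first
inequality, integrate both over $U_\alpha$, and use
$(Tv,v)=2\Re(Bv,D_\alpha v)$. In the orbifold case the integration is done on
the local coverings, with a partition of unity on $U_\alpha$.
\end{proof}

The lemma applies to $B=\chi D\chi$ for any admissible $\chi$, by
Definition~\ref{system}\,(3), since $[B,f]=\chi^2c(df)$.

\begin{proof}[Proof of Theorem~\ref{main}: well-definedness]
Consider two choices, possibly equal, of a Dirac-type operator and a cut-off
system, with open sets $\Omega_0$ and $\Omega_1$. The set
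\[
N=\overline{\Omega_0\cup\Omega_1}\setminus(\Omega_0\cap\Omega_1)
\]
is a compact subset of $V$.

Suppose first that, for each of the two choices, the $\rho_\alpha$ have no
common zero on $N$. Interpolate $D$, $\chi$ and $\rho_\alpha$ linearly, and put
$\Omega_u=\{\chi_u>0\}$. There are $\epsilon>0$ and an open neighborhood $N'$ of
$N$ on which $\max_\alpha\rho_{\alpha,u}\ge2\epsilon$ for all $u$. The compact
set $L=\overline{\Omega_0\cup\Omega_1}\setminus N'$ lies in every $\Omega_u$,
and Assumption~\ref{ineq}\,(c) holds for it. Condition (a) is
Definition~\ref{system}\,(5), condition (b) is Lemma~\ref{fiber}, and
completeness is Lemma~\ref{complete}. By Corollary~\ref{constant} the two
operators are Fredholm for large $t$, with the same index, which does not depend
on $t$.

If the two choices have the same $\chi$, then $N=\partial\Omega_0$ and the
supposition holds by the definition of a cut-off system. So we may change the
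$\rho_\alpha$ freely when $\chi$ is fixed. By Lemma~\ref{exist} we can therefore
always arrange that the supposition holds.
\end{proof}

\subsection{Properties of the local index}

\begin{proof}[Proof of Theorem~\ref{main}\,(1)--(6)]
(1) Let the metrics, the Clifford multiplication and the $D_\alpha$ depend
continuously on $u$. Symmetrizing $c_u\circ\nabla$, for a fixed even connection
$\nabla$, gives a continuous family of Dirac-type operators. Keep the cut-off
system fixed and apply Corollary~\ref{constant} as above. The fibrations may
also move, together with the functions in Assumption~\ref{enough}, as happens
for a family of torus actions. In that case the construction of
Lemma~\ref{exist} gives, locally in $u$, a continuous family of cut-off systems
with common $L$ and $\epsilon$, and the same argument applies.

(2) Take $\chi=1$ and $\rho_\alpha=0$. Then $P_t=D$.

(3) Take $\chi=0$. Then $\Omega$ is empty.

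(4) The operator $P_t$ is the direct sum of the operators for the pieces.

(5) A cut-off system for $(M',V')$, extended by zero, is a cut-off system for
$(M,V)$. The two operators \eqref{new} are then the same.

(6) Let $r\ge0$ be the cylindrical coordinate, extended by zero to the compact
piece $L$. The functions $\kappa_n=1-\theta(r/n)$ are smooth and admissible. Put
\[
\chi_u=(1-u)\kappa_1+u,\qquad B_u=\chi_uD\chi_u,\qquad\Omega_u=\{\chi_u>0\}.
\]
For $u=1$ the operator $P_{t,u}=B_u+t\sum\rho_\alpha D_\alpha\rho_\alpha$ is
$D_t$. For $u=0$ it agrees on $\Omega_0$ with the operator \eqref{new} of the
cut-off system $(\kappa_1,\kappa_2\rho_\alpha)$. For $u>0$ it is complete on
$M$, with $\phi_n=\kappa_n$. The constants in \eqref{fiberwise} and in
Assumption~\ref{ineq}\,(c) are uniform, since everything is translation
invariant for $r\ge2$. Now apply Corollary~\ref{constant}.
\end{proof}

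\section{The product formula}\label{sec:product}

\subsection{Product of two systems}

For $i=0,1$ let $(M_i,V_i,W_i)$ and
$\{\pi_{i,\alpha},D_{i,\alpha}\}_{\alpha\in A_i}$ be as in Theorem~\ref{main},
and put $Z_i=M_i\setminus V_i$. Let $K$ be a compact Lie group and $Y\to M_0$ a
principal $K$-bundle with connection.

\begin{assumption}\label{bundle}
\begin{enumerate}
\item $K$ acts on $M_1$ and $W_1$ preserving all the data.
\item Over each $V_{0,\alpha}$, the bundle $Y$ and its connection are pulled
back from a bundle with connection $Y_\alpha\to U_{0,\alpha}$.
\item On each overlap $V_{0,\alpha}\cap V_{0,\alpha'}$ the fibers of one of the
two fibrations lie in those of the other.
\end{enumerate}
\end{assumption}

These are the data from which the product is formed in
\cite[Subsections~8.1 and~8.2]{FFY2}. We list the connection among them because
the metric of the product is defined by it. Condition (3) holds there because
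the fibrations come from a torus action. We use it only to see that
Definition~\ref{system}\,(5) survives twisting by $Y$.

Put $M=Y\times_KM_1$. The connection splits each covector of $M$ into horizontal
and vertical parts, $\zeta=\zeta^h+\zeta^v$, and so defines a metric. Let $W$ be
the graded tensor product of the pull-back of $W_0$ with $Y\times_KW_1$.
An operator $S$ on $W_0$, with symbol $\sigma_S(df)=[S,f]$, and an invariant
operator $S'$ on $W_1$ lift to $W$. In a local trivialization of $Y$ with
connection form $\sum_j\eta_j\otimes\xi_j$, the lifts are
\begin{equation}\label{lift}
\tilde S=S\otimes1+\sum_j\sigma_S(\eta_j)\otimes\xi_j,\qquad
\tilde S'=\gamma\otimes S'.
\end{equation}
Here $\gamma$ is the grading of $W_0$, and $\{\xi_j\}$ is a basis of the Lie
algebra of $K$, acting on sections of $W_1$. Since $S'$ commutes with the
$\xi_j$, we have $\{\tilde S,\tilde S'\}=0$. For a finite dimensional unitary
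representation $E$ of $K$, the first formula also defines the twisted operator
$S^E$ on $W_0\otimes\underline E$, where $\underline E=Y\times_KE$.

Adjoin an index $\infty$ to each $A_i$. Let $V_{i,\infty}$ be an open
neighborhood of $Z_i$ which contains every fiber it meets and is $K$-invariant
for $i=1$. We regard it as fibered by points, and put $D_{i,\infty}=0$ and
$Y_\infty=Y|_{V_{0,\infty}}$. For $(\alpha,\beta)\ne(\infty,\infty)$ define
\[
\pi_{\alpha\beta}:Y|_{V_{0,\alpha}}\times_KV_{1,\beta}\to
Y_\alpha\times_KU_{1,\beta},\qquad
D_{\alpha\beta}=\tilde D_{0,\alpha}+\tilde D_{1,\beta}.
\]
The domains of these maps cover $V=M\setminus(Y|_{Z_0}\times_KZ_1)$.

\begin{lemma}\label{twist}
\begin{enumerate}
\item $\{D_{\alpha\beta}\}$ is an acyclic compatible system on $V$ satisfying
Assumption~\ref{enough}. If a one-form $\zeta$ is pulled back by
$\pi_{\alpha\beta}$, then both $c(\zeta^h)$ and $c(\zeta^v)$ anti-commute with
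$D_{\alpha\beta}$.
\item $\{D^E_{0,\alpha}\}$ is an acyclic compatible system on $V_0$. For a fixed
Dirac-type operator $D_0$ and a fixed cut-off system on $M_0$, the number $t_0$
for the twisted operator can be taken independent of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use a local trivialization of $Y$ pulled back from $Y_\alpha$. The $\eta_j$ are
then pulled back from $U_{0,\alpha}$, so Definition~\ref{system}\,(2) and (3)
give
\begin{equation}\label{untwisted}
\tilde D_{0,\alpha}=D_{0,\alpha}\otimes1,\qquad
\{\tilde D_0,\tilde D_{0,\alpha}\}=\{D_0,D_{0,\alpha}\}\otimes1 .
\end{equation}
If the fibers of $\pi_{0,\alpha'}$ lie in those of $\pi_{0,\alpha}$, then also
$\tilde D_{0,\alpha'}=D_{0,\alpha'}\otimes1$. Hence
$\{\tilde D_{0,\alpha},\tilde D_{0,\alpha'}\}\ge0$; this can be checked locally
over $U_{0,\alpha}$, because both operators commute with functions on
$U_{0,\alpha}$.

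The same statements hold for the operators twisted by $E$. So these form an
acyclic compatible system, and \eqref{fiberwise} holds for them with the
constant of the untwisted system. Assumption~\ref{ineq}\,(c) does not involve
$E$. This proves (2).

In the same trivialization a fiber of $\pi_{\alpha\beta}$ is a Riemannian
product $F_0\times F_1$ of fibers. The map $\pi_{\alpha\beta}$ respects the
splittings defined by the connections of $Y$ and $Y_\alpha$. So it is a
Riemannian submersion, and along $F_0\times F_1$ the parts $\zeta^h$ and
$\zeta^v$ are pulled back from covectors of $U_{0,\alpha}$ and $U_{1,\beta}$.
This gives the anti-commutation, and Definition~\ref{system}\,(1)--(3).
Conditions (4) and (5) follow from
\[
\{D_{\alpha\beta},D_{\alpha'\beta'}\}
=\{\tilde D_{0,\alpha},\tilde D_{0,\alpha'}\}
+\{\tilde D_{1,\beta},\tilde D_{1,\beta'}\},
\]
where for (4) we take $(\alpha',\beta')=(\alpha,\beta)$.
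For Assumption~\ref{enough}, multiply a non-negative function on $M_0$ by the
$K$-average of one on $M_1$, both taken from Lemma~\ref{exist}.
\end{proof}

\subsection{Multiplicativity of the local index}

\begin{theorem}[{\cite[Theorem~8.8]{FFY2}}]\label{product}
Under Assumption~\ref{bundle}, write
$\ind_K(M_1,V_1,W_1)=[E^0]-[E^1]\in R(K)$. Then
\[
\ind(M,V,W)=\ind(M_0,V_0,W_0\otimes\underline E^0)
-\ind(M_0,V_0,W_0\otimes\underline E^1).
\]
\end{theorem}

\begin{proof}
Choose Dirac-type operators $D_i$ and cut-off systems
$(\chi_i,\rho_{i,\alpha})$ with $\supp\chi_i\subset V_{i,\infty}$, all
$K$-invariant for $i=1$. Put
$h_i=\chi_i^2+\sum_{\alpha\in A_i}\rho_{i,\alpha}^2$. After multiplying each
cut-off system by a smooth positive function of $h_i$, we may assume that
$h_i=1$ on $\supp\chi_i$. Let $P_{i,t}$ be the corresponding operator
\eqref{new} on $\Omega_i=\{\chi_i>0\}$.

Put $\rho_{i,\infty}=\chi_i$. Then $\chi=\chi_0\chi_1$ and
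$\rho_{\alpha\beta}=\rho_{0,\alpha}\rho_{1,\beta}$ form a cut-off system on $M$.
On $\Omega=\{\chi>0\}$ we have
\[
Q:=\sum_{\alpha,\beta}\rho_{\alpha\beta}^2D_{\alpha\beta}
=\sum_\alpha\rho_{0,\alpha}^2\tilde D_{0,\alpha}
+\sum_\beta\rho_{1,\beta}^2\tilde D_{1,\beta}.
\]
Consider the straight line
\[
B_u=u\,\chi(\tilde D_0+\tilde D_1)\chi
+(1-u)(\chi_0\tilde D_0\chi_0+\chi_1\tilde D_1\chi_1).
\]
The operator $B_1+tQ$ defines $\ind(M,V,W)$, while
$B_0+tQ=\tilde P_{0,t}+\tilde P_{1,t}$ on $\Omega$. We have
\[
[B_u,f]=a_0\,c(df^h)+a_1\,c(df^v),\qquad a_i=u\chi^2+(1-u)\chi_i^2 .
\]
The $a_i$ are admissible, so Lemma~\ref{fiber} applies to $B_u$ by
Lemma~\ref{twist}\,(1). Also $0<a_i\le\chi_i^2$ on $\Omega$, the form $d\chi_0$
is horizontal, and $d\chi_1$ is vertical. Hence the proof of
Lemma~\ref{complete}, with $\phi_n=\theta(n\chi_0)\theta(n\chi_1)$, shows that
$B_u+tQ$ is complete on $\Omega$. Since $\Omega$ and the $\rho_{\alpha\beta}$ do
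not depend on $u$, Corollary~\ref{constant} gives
\[
\ind(M,V,W)=\ind(\tilde P_{0,t}+\tilde P_{1,t})\qquad(t\gg1).
\]

Fix $t$ large enough for this equality, for $P_{1,t}$, and for all the twisted
operators $P^E_{0,t}$ at once. This is possible by Lemma~\ref{twist}\,(2).
Now take $E=\ker P_{1,t}$. As the two lifts anti-commute,
\[
\|(\tilde P_{0,t}+\tilde P_{1,t})s\|^2
=\|\tilde P_{0,t}s\|^2+\|\tilde P_{1,t}s\|^2\qquad(s\in\Gamma_c(\Omega)).
\]
Since $\Gamma_c(\Omega)$ is a core, an $L^2$-section $s$ is annihilated by the
sum if and only if $\tilde P_{0,t}s=\tilde P_{1,t}s=0$. By Fubini's theorem the
equation $\tilde P_{1,t}s=0$ says that $s$ is an $L^2$-section of
$W_0\otimes\underline E$ over $\Omega_0$. On such sections $\tilde P_{0,t}$ acts
as $P_{0,t}^E$, by \eqref{lift}. Thus
\[
\ker(\tilde P_{0,t}+\tilde P_{1,t})=\ker P^E_{0,t}
\]
as graded spaces. This is the formula when $E^0$ and $E^1$ are the even and odd
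parts of $E$. The right hand side of the formula is additive under direct sums
of representations, so it depends only on the class $[E^0]-[E^1]$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{Anghel}
N.~Anghel, \emph{An abstract index theorem on noncompact Riemannian manifolds},
Houston J. Math. \textbf{19} (1993), 223--237.

\bibitem{AS}
M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators I},
Ann. of Math. \textbf{87} (1968), 484--530.

\bibitem{vdD}
K.~van den Dungen, \emph{The index of generalised Dirac--Schr\"odinger
operators}, arXiv:1710.09206.

\bibitem{Fujita1}
H.~Fujita, \emph{Cobordism invariance and the well-definedness of local index},
arXiv:1409.1344.

\bibitem{Fujita2}
H.~Fujita, \emph{Deformation of Dirac operators along orbits and quantization of
non-compact Hamiltonian torus manifolds}, arXiv:2001.02280.

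\bibitem{FFY1}
H.~Fujita, M.~Furuta and T.~Yoshida, \emph{Torus fibrations and localization of
index I}, arXiv:0804.3258.

\bibitem{FFY2}
H.~Fujita, M.~Furuta and T.~Yoshida, \emph{Torus fibrations and localization of
index II}, arXiv:0910.0358.

\bibitem{FFY3}
H.~Fujita, M.~Furuta and T.~Yoshida, \emph{Torus fibrations and localization of
index III}, arXiv:1008.5007.

\bibitem{GL}
M.~Gromov and H.~B. Lawson, \emph{Positive scalar curvature and the Dirac
operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58}
(1983).

\bibitem{HR}
N.~Higson and J.~Roe, \emph{Analytic K-homology}, Oxford University Press, 2000.

\bibitem{KvS}
J.~Kaad and W.~D. van Suijlekom, \emph{On a theorem of Kucerovsky for
half-closed chains}, arXiv:1709.08996.

\bibitem{Kato}
T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer,
1976.

\bibitem{Kubota}
Y.~Kubota, \emph{The joint spectral flow and localization of the indices of
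elliptic operators}, arXiv:1410.5569.

\bibitem{SZ}
J.~Sj\"ostrand and M.~Zworski, \emph{Elementary linear algebra for advanced
spectral problems}, Ann. Inst. Fourier \textbf{57} (2007), 2095--2141.

\bibitem{Witten}
E.~Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom.
\textbf{17} (1982), 661--692.

\end{thebibliography}

\end{document}
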